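\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\brho}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bE}{\bar E}
\newcommand{\bJ}{\bar J}
\newcommand{\ba}{\bar a}
\newcommand{\bc}{\bar c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[A sharp stability criterion for transonic shocks]{A Sharp Stability Criterion for Transonic Shock Solutions of One-Dimensional Euler--Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which steady transonic shock solutions of the one-dimensional Euler--Poisson equations on a bounded interval are stable. Let $g(y)$ be the exit density of the steady flow with a shock at $y$, and let $\rho_r$ be the prescribed exit density. A steady shock at $x_0$ is shown to be nonlinearly stable, asymptotically stable or exponentially stable exactly when $x_0$ has the same property for the scalar equation $\dot y=g(y)-\rho_r$. This gives a sharp negative threshold for the electric field at the shock, and it also decides the threshold case. The background charge is any bounded function, momentum relaxation of any strength is allowed, and the perturbations are only piecewise Lipschitz. For a constant background charge and no relaxation, the criterion reduces to an explicit integral inequality. Structural stability is characterized as well.
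\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study the Euler--Poisson equations
\begin{equation}\label{EP}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(p(\rho)+\rho u^2)_x=\rho E-\nu\rho u,\\
E_x=\rho-b(x)
\end{cases}
\end{equation}
for $0\le x\le L$. In the hydrodynamic model of a semiconductor \cite{MRS}, $\rho$, $u$ and $p$ are the density, velocity and pressure of the electrons, $E$ is the electric field, $b$ is the background charge, and $\nu$ is the inverse of the momentum relaxation time. We assume only that
\begin{equation}\label{hyp}
p\in C^3(0,\infty),\quad p'>0,\quad p''\ge0,\qquad b\in L^\infty(0,L),\qquad \nu\ge0 .
\end{equation}
We write
\[
J=\rho u,\qquad c=\sqrt{p'(\rho)},\qquad F(\rho,J)=p(\rho)+\frac{J^2}{\rho},\qquad a=\partial_\rho F=c^2-u^2 .
\]
A state is supersonic if $a<0$ and subsonic if $a>0$.

A steady flow has constant current $\bJ$, which we take to be positive. The steady problem is
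\begin{equation}\label{steady}
F(\rho,\bJ)_x=\rho E-\nu\bJ,\qquad E_x=\rho-b,
\end{equation}
\begin{equation}\label{steadyBC}
(\rho,E)(0)=(\rho_l,E_l),\qquad \rho(L)=\rho_r .
\end{equation}
A \emph{steady transonic shock solution} $(\brho,\bu,\bE)$ consists of a supersonic solution $(\brho_-,\bE_-)$ of \eqref{steady} on $[0,x_0]$ and a subsonic solution $(\brho_+,\bE_+)$ on $[x_0,L]$, where $0<x_0<L$. The density is positive, $\bu_\pm=\bJ/\brho_\pm$, the conditions \eqref{steadyBC} hold, and $F$ and $E$ are continuous at $x_0$. Since $F(\cdot,\bJ)$ is strictly convex, the jump $[\brho]=\brho_+(x_0)-\brho_-(x_0)$ is positive. We fix such a solution and continue both branches a little beyond $x_0$ as solutions of \eqref{steady}.

Steady transonic flows were constructed by Ascher, Markowich, Pietra and Schmeiser \cite{AMPS}, by Gamba \cite{Gamba}, and, for constant $b$ and the boundary conditions \eqref{steadyBC}, by Luo and Xin \cite{LX}. Rosini \cite{Rosini} proved stability of the shocks locally in time. The work closest to ours is that of Luo, Rauch, Xie and Xin \cite{LRXX}, who take $\nu=0$ and a positive $b$ below the sonic density. They proved structural stability when $\bE(x_0)>0$. They proved exponential dynamical stability when $\bE(x_0)>-\delta$, with an unspecified $\delta>0$ depending on the solution, for perturbations that are small in $H^{k+2}$, $k\ge15$, and compatible to order $k+2$. They also gave examples of linear instability with $\bE(x_0)<0$.

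These results were carried over to radial flows by Duan, Luo and Xing \cite{DLX}. Feng, Mei and Zhang \cite{FMZ} included relaxation, and obtained structural stability for small $\nu$ and a positive field, and linear instability for a sufficiently negative field. Recently Qu and Wang \cite{QW} treated $C^1$ perturbations and time-periodic boundary data, assuming $\bE(x_0)>0$, weak electrostatic coupling, and a restriction on the inflow Mach number. None of these papers gives a necessary and sufficient condition for stability, or proves nonlinear instability. We do both.

The criterion involves two objects. For $y$ near $x_0$, let $(\rho^y,E^y)$ be the subsonic solution of \eqref{steady} with
\begin{equation}\label{family}
F(\rho^y(y),\bJ)=F(\brho_-(y),\bJ),\qquad E^y(y)=\bE_-(y),
\end{equation}
and put
\[
g(y)=\rho^y(L).
\]
Thus $g(y)$ is the exit density that would hold the shock at $y$, and $g(x_0)=\rho_r$. Next, with $\ba=p'(\brho_+)-\bu_+^2$, let $\psi$ solve
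\begin{equation}\label{psi}
(\ba\psi')'=\bE_+\psi'+\brho_+\psi,\qquad \psi(L)=1,\quad\psi'(L)=0,
\end{equation}
and put
\begin{equation}\label{kappa}
K=-\frac{\ba\psi'}{\psi}(x_0),\qquad \kappa=\bE(x_0)+K .
\end{equation}
We show in \S\ref{secg} that $K>0$ and that $g'(x_0)$ is a negative multiple of $\kappa$. The first theorem concerns changes of the background charge.

\begin{thm}\label{thmstruct}
If $\kappa\ne0$, there are a neighborhood $U$ of $x_0$ and constants $\ep_0,C>0$ with the following property. Whenever $\|\tilde b-b\|_{L^\infty}=\ep\le\ep_0$, the problem \eqref{steady}, \eqref{steadyBC} with charge $\tilde b$ has exactly one steady transonic shock solution with its shock in $U$, and this shock lies within $C\ep$ of $x_0$. If $\kappa=0$, there is no constant $C$ for which a shock within $C\ep$ of $x_0$ exists for all small perturbations of $b$.
\end{thm}

We turn to the evolution problem for \eqref{EP} with the boundary conditions
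\begin{equation}\label{BC}
(\rho,u,E)(t,0)=(\rho_l,\bJ/\rho_l,E_l),\qquad \rho(t,L)=\rho_r .
\end{equation}
Brackets denote the value to the right of the shock minus the value to the left. Initial data $(\rho_0,u_0,E_0)$ with a jump at $s_0$ are called \emph{admissible} if $(\rho_0,u_0)$ is Lipschitz on each side of $s_0$, the conditions \eqref{BC} hold, and
\begin{equation}\label{data}
E_0(x)=E_l+\int_0^x(\rho_0-b)\,d\xi,\qquad [F][\rho]=[J]^2\ \text{ at }s_0 .
\end{equation}
No compatibility of derivatives is required.

\begin{defn}
A \emph{solution} consists of a $C^1$ curve $x=s(t)$ and functions $(\rho,u,E)$ that are locally Lipschitz up to the boundary on each side of it. They satisfy \eqref{EP} almost everywhere, the conditions \eqref{BC}, the Rankine--Hugoniot conditions
\begin{equation}\label{RH}
[J]=s'[\rho],\qquad [F]=s'[J],\qquad [E]=0,
\end{equation}
and the Lax inequalities $(u-c)|_{s-}>s'>(u-c)|_{s+}$ and $(u+c)|_{s+}>s'$. Its distance from the steady solution is
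\begin{align*}
d(t)=|s(t)-x_0|&+\|(\rho,u)(t)-(\brho_-,\bu_-)\|_{W^{1,\infty}(0,s(t))}\\
&+\|(\rho,u)(t)-(\brho_+,\bu_+)\|_{W^{1,\infty}(s(t),L)} .
\end{align*}
The steady solution is \emph{stable} if, for every $\ep>0$, all admissible data with sufficiently small $d(0)$ have a unique global solution and $d(t)\le\ep$ for $t\ge0$. Otherwise it is \emph{unstable}. A stable solution is \emph{asymptotically stable} if $d(t)\to0$ whenever $d(0)$ is small. It is \emph{exponentially stable} if $d(t)\le Ce^{-\gamma t}d(0)$ whenever $d(0)$ is small, with fixed $C,\gamma>0$.
\end{defn}

Our main result is the following.

\begin{thm}\label{thmmain}
Assume \eqref{hyp}. A steady transonic shock solution is stable, asymptotically stable or exponentially stable if and only if the rest point $x_0$ of
\begin{equation}\label{ODE}
\dot y=g(y)-\rho_r
\end{equation}
has the same property. In detail:
\begin{itemize}
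\item[(a)] It is exponentially stable if and only if $\bE(x_0)>-K$.
\item[(b)] It is asymptotically stable if and only if $(y-x_0)(g(y)-\rho_r)<0$ for all $y\ne x_0$ near $x_0$.
\item[(c)] It is unstable if and only if
\begin{equation}\label{repel}
(y-x_0)(g(y)-\rho_r)>0\quad\text{on an open interval with endpoint }x_0 .
\end{equation}
This is always the case when $\bE(x_0)<-K$.
\end{itemize}
If it is stable, every solution with small $d(0)$ converges to a steady transonic shock solution with the same boundary data. If $\bE(x_0)=-K$ and $d(t)\to0$, then either $d(t)$ decays exponentially or
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{s'(t)}{g(s(t))-\rho_r}=\omega,
\end{equation}
where $\omega>0$ is the constant in \eqref{omega}.
\end{thm}

The instability in (c) is a displacement of the shock. It is not caused by the low regularity of the data.

\begin{thm}\label{thminst}
Assume \eqref{hyp} and \eqref{repel}. There are $\ep_0>0$ and admissible data with arbitrarily small $d(0)$ whose solutions exist up to a time $T$ with $|s(T)-x_0|=\ep_0$, the shock moving monotonically on $[0,T]$. If $\kappa<0$, then $T\le C|\log d(0)|$. If $p$ and $b$ are smooth and $k$ is given, the data can be taken smooth on each side of the shock, arbitrarily $C^k$-close there to the steady branches, and compatible to order $k$.
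\end{thm}

The criterion can often be checked without solving \eqref{psi}.

\begin{thm}\label{thmexplicit}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] The shock is unstable if $\bE(x_0)\le-\brho_+(x_0)(L-x_0)$.
\item[(b)] If $b>0$, the shock is exponentially stable whenever
\[
\bE(x_0)\ge-\int_{x_0}^L\brho_+\,dx .
\]
In particular, it is exponentially stable if $\bE\ge0$ at some point of $[x_0,L]$.
\item[(c)] Let $b$ be a positive constant, $\nu=0$, and $\bE<0$ on $[x_0,L]$. The shock is exponentially stable if
\begin{equation}\label{explicit}
b\,|\bE(x_0)|\int_{x_0}^L\frac{dx}{\bE^2}>1 .
\end{equation}
Otherwise, including the case of equality, it is unstable.
\end{itemize}
\end{thm}

\begin{rmk}
Parts (b) and (c) decide the stability of every steady transonic shock for $\nu=0$ and constant $b>0$, which is the setting of \cite{LX}. All three signs of $\kappa$ occur there. Take $b$ below the sonic density and $\bE(x_0)$ negative and small. Then $\bE_+$ increases to a simple zero $L_1$ while the flow is still subsonic. As $L$ runs through $(x_0,L_1)$, with $\rho_r=\brho_+(L)$, the left side of \eqref{explicit} increases from $0$ to $\infty$.
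\end{rmk}

\begin{rmk}
For $\nu=0$, the linearized energy of \cite{LRXX} is positive definite exactly when $\kappa>0$. So $K$ is the best constant $\delta$ that their method allows, and Theorem \ref{thmmain} shows that it is the true threshold. For smooth data, \cite{LRXX} also gives decay of higher derivatives, which we do not reprove. We do not treat perturbations below Lipschitz regularity, which may generate further shocks.
\end{rmk}

For gas flow in a nozzle, Liu \cite{Liu} found that a standing shock is stable in an expanding section and unstable in a contracting one. Stability without smallness of the shock or of the nozzle variation was proved by Rauch, Xie and Xin \cite{RXX}, and for $H^2$ perturbations by Ohnawa and Suzuki \cite{OS}, who avoid spectral theory. There the condition is local at the shock. Here it depends on the whole subsonic region. For shocks between constant states of general balance laws, Faye and Rodrigues \cite{FR} deduce nonlinear stability from spectral stability.

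In \S\ref{secg} we compute $g'$ and the threshold, and \S\ref{secstruct} proves Theorem \ref{thmstruct}. The dynamical analysis in \S\ref{secdyn} rests on the fact that $J-\bJ$ satisfies a wave equation whose coefficients involve only the solution itself. Dividing by $\psi$ removes its zeroth order term at the steady state and separates the motion of the shock from the acoustic waves, which decay for every value of $\kappa$. The energy is adapted from \cite{LRXX}. The multiplier that makes it strictly decreasing is a differential form of the sidewise estimate of Rauch and Taylor \cite{RT}, and the Lipschitz bound uses dissipative reflections as in \cite{GL}. The threshold case is handled by an invariant cone, in the spirit of center manifold theory. Instability is proved in \S\ref{secinst} with a functional of Chetaev type. The appendix contains the local existence theory.

\section{The Exit Density as a Function of the Shock Position}\label{secg}

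From now on, barred functions without a subscript belong to the subsonic branch.

Put $B(x)=\int_0^xb$. In the unknowns $F$ and $\Phi=E+B$, the system \eqref{steady} becomes, on either branch,
\begin{equation}\label{FPhi}
F_x=\rho(F)(\Phi-B)-\nu\bJ,\qquad \Phi_x=\rho(F).
\end{equation}
The right side is continuous in $x$, and it is $C^1$ in the unknowns and in $B\in C^0[0,L]$. Hence $g$ is $C^1$ as a function of $(y,B)$, and $y\mapsto\rho^y$ is Lipschitz with values in $W^{1,\infty}$. Also $\brho_\pm'$ and $\psi'$ are Lipschitz.

Define
\[
\mu(x)=\exp\int_x^L\frac{\bE}{\ba}\,d\xi,\qquad m=\mu\psi^2 .
\]
Then \eqref{psi} reads $(\mu\ba\psi')'=\mu\brho\psi$. Integrating backward from $L$ gives
\[
\psi>1\quad\text{and}\quad\psi'<0\qquad\text{for }x<L .
\]
In particular $K>0$. Since $\ba\brho'=\brho\bE-\nu\bJ$, we have
\begin{equation}\label{murho}
(\log\mu\brho)'=-\nu\bu/\ba .
\end{equation}
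As $\brho\bu$ is constant, this says that $\mu\psi(\bu\psi)'-\bu\psi(\mu\psi)'=\nu m\bu^2/\ba$. Therefore
\begin{equation}\label{ident}
2\mu\psi(\bu\psi)'=(m\bu)'+\frac{\nu m\bu^2}{\ba},\qquad
2\bu\psi(\mu\psi)'=(m\bu)'-\frac{\nu m\bu^2}{\ba}.
\end{equation}
The second identity shows that
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma&:=2\bu(L)-\int_{x_0}^L\big(2\bu\psi(\mu\psi)'-\nu m\big)dx\\
&\phantom{:}=\bu(L)+(m\bu)(x_0)+\nu\int_{x_0}^L\frac{m\bc^2}{\ba}\,dx>0 .
\end{aligned}
\end{equation}
We set
\begin{equation}\label{omega}
\omega=\frac{\psi(x_0)\,\ba(L)}{[\brho]\,\Gamma}.
\end{equation}

\begin{lem}\label{lemgreen}
Let $Y$ and $P$ be Lipschitz on $[y,L]$, with
\[
P=\ba Y_x+f_1,\qquad P_x=\bE Y_x+\brho Y+f_2 .
\]
Then
\[
P(L)=\big(\mu\psi P-\mu\ba\psi'Y\big)(y)+\int_y^L\big((\mu\psi)'f_1+\mu\psi f_2\big)dx .
\]
\end{lem}

\begin{proof}
Differentiate $\mu\psi P-\mu\ba\psi'Y$, and use $(\mu\ba\psi')'=\mu\brho\psi$ and $\ba(\mu\psi)'=\mu\ba\psi'-\mu\bE\psi$.
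\end{proof}

\begin{lem}\label{lemg}
We have $\ba(L)\,g'(x_0)=-[\brho]\,(\mu\psi)(x_0)\,\kappa$. If $\kappa=0$, then $\partial_yE^y=-[\brho]\psi/\psi(x_0)$ at $y=x_0$.
\end{lem}

\begin{proof}
Let $Y=\partial_yE^y$ and $P=\partial_yF(\rho^y,\bJ)$ at $y=x_0$. They satisfy the equations of Lemma \ref{lemgreen} with $f_1=f_2=0$, and $P(L)=\ba(L)g'(x_0)$. Differentiating \eqref{family}, written in terms of $F$ and $\Phi$, gives
\[
Y(x_0)=-[\brho],\qquad P(x_0)=-[\brho]\bE(x_0).
\]
Lemma \ref{lemgreen} yields the formula. If $\kappa=0$, these initial values are proportional to those of the solution $(\psi,\ba\psi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexplicit}, given Theorem \ref{thmmain}]
(a) By \eqref{murho}, $\mu\brho\psi$ is strictly decreasing. Hence
\[
(\mu\psi)(x_0)K=\int_{x_0}^L\mu\brho\psi\,dx<(\mu\brho\psi)(x_0)(L-x_0),
\]
and the hypothesis implies $\kappa<0$.

(b) Let $\Theta=\bE\psi-\ba\psi'$. By \eqref{psi}, $\Theta'=-b\psi$. Therefore
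\[
\psi(x_0)\kappa=\Theta(x_0)=\bE(L)+\int_{x_0}^Lb\psi\,dx>\bE(L)+\int_{x_0}^Lb\,dx=\bE(x_0)+\int_{x_0}^L\brho\,dx .
\]
This proves the first claim. For the second, note that the last expression equals $\bE(x_1)+\int_{x_0}^{x_1}b+\int_{x_1}^L\brho$ for every $x_1\in[x_0,L]$.

(c) Here $\mu=\rho_r/\brho$ by \eqref{murho}, and $Y=\brho-b$, $P=\brho\bE$ satisfy the equations of Lemma \ref{lemgreen} with $f_1=f_2=0$. The lemma gives $\bE'\Theta-\bE\Theta'=\bE(L)\brho$, that is,
\[
(\Theta/\bE)'=-\bE(L)\,(\bE'+b)/\bE^2 .
\]
Since $\Theta(L)=\bE(L)$, integration gives $\psi(x_0)\kappa=\bE(x_0)\bE(L)I(x_0)$, where
\[
I(y)=b\int_y^L\frac{dx}{(E^y)^2}+\frac1{\bE_-(y)} .
\]
So $\kappa$ has the sign of $I(x_0)$, and $I(x_0)>0$ is the condition \eqref{explicit}.

It remains to treat $I(x_0)=0$. The same computation and Lemma \ref{lemg} apply to the shock at any nearby point $y$, so $g'(y)$ and $I(y)$ have opposite signs. At $y=x_0$ we have $\partial_yE^y<0$ by Lemma \ref{lemg}, and thus
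\[
I'(x_0)=-\frac{\brho_-(x_0)}{\bE(x_0)^2}-2b\int_{x_0}^L\frac{\partial_yE^y}{\bE^3}\,dx<0 .
\]
Hence $g'>0$ just to the right of $x_0$, and \eqref{repel} holds.
\end{proof}

\section{Structural Stability of Steady Transonic Shock Solutions}\label{secstruct}

\begin{proof}[Proof of Theorem \ref{thmstruct}]
A supersonic state is joined by a steady shock to exactly one subsonic state. So, for a charge with primitive $\tilde B$ near $B$, the steady transonic shock solutions with shock near $x_0$ correspond to the roots $y$ of $g(y;\tilde B)=\rho_r$. If $\kappa\ne0$, then $\partial_yg(x_0;B)\ne0$ by Lemma \ref{lemg}, and the implicit function theorem gives the assertion.

Let $\kappa=0$. Take $\tilde b=b+\ep\chi$, where $\chi\ge0$ is smooth, is supported in $(x_0,L)$, and has maximum $1$. At $y=x_0$ and $\ep=0$, the functions $Y=\partial_\ep\Phi$ and $P=\partial_\ep F$ vanish at $x_0$. By \eqref{FPhi}, they satisfy the equations of Lemma \ref{lemgreen} with $f_1=0$ and $f_2=-\brho\int_0^x\chi$. Hence $\partial_\ep g<0$ there, while $\partial_yg=0$. For any fixed $C$, it follows that
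\[
g(y;\tilde B)-\rho_r=\ep\,\partial_\ep g+o(\ep)<0
\]
for all $|y-x_0|\le C\ep$, once $\ep>0$ is small.
\end{proof}

\section{Dynamical Stability of Transonic Shock Solutions}\label{secdyn}

\subsection{Formulation of the Problem}

The following lemma is proved in the appendix.

\begin{lem}\label{lemlocal}
There are $d_1,T_1,T_0>0$ and $C_1\ge1$ with the following properties. Admissible data with $d(0)\le d_1$ have a unique solution on $[0,T_1]$, and $d(t)\le C_1d(0)$ there. A solution with $d\le d_1$ on $[0,T]$ equals $(\brho_-,\bu_-,\bE_-)$ for $x<s(t)$ and $T_0\le t\le T$. If this equality holds at $t=0$, it holds on all of $[0,T]$.
\end{lem}

Finitely many applications of the lemma take a solution with small $d(0)$ to time $T_0$, with $d\le Cd(0)$. We restart the clock there and make the standing assumption
\begin{equation}\label{A}
\text{the flow is steady for $x<s(t)$, and $d(t)\le\ep$, for $0\le t\le T$.}
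\end{equation}
Here $\ep$ is small. Constants $C$ and $\gamma$, with or without subscripts, are positive and independent of $\ep$ and $T$. By Lemma \ref{lemlocal}, if \eqref{A} holds and $d(T)\le\ep/C_1$, the solution extends to $[0,T+T_1]$ and \eqref{A} remains true. We call this the continuation principle.

In the region $s(t)<x<L$, put $Z=J-\bJ$. Integrating the conservation of mass from the inlet gives $E_t=-Z$. We also have
\begin{equation}\label{first}
\rho_t=-Z_x,\qquad Z_t+F_x=\rho E-\nu J,\qquad F_t=2uZ_t-aZ_x .
\end{equation}
Differentiating the momentum equation in $t$, we obtain
\begin{equation}\label{Zeq}
Z_{tt}+(2uZ_t-aZ_x)_x+EZ_x+\rho Z+\nu Z_t=0 .
\end{equation}
This equation is exact. By \eqref{A}, its coefficients are within $C\ep$ of their steady values in the Lipschitz norm in $(t,x)$.

At $x=L$ we have $Z_x=0$. At the shock, \eqref{RH} gives $Z=[\rho]s'$ and $[F]=Z^2/[\rho]$. Differentiating the last relation along the shock, and using \eqref{first} and \eqref{steady}, we find
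\[
2uZ_t-aZ_x+EZ-s'(\nu Z+Z_t)=2s'(Z_t+s'Z_x)-(s')^2\frac{d}{dt}[\rho].
\]
Since $|s'|\le C|Z|\le C\ep$, it follows that
\begin{equation}\label{Zbc}
|2uZ_t-aZ_x+EZ|\le C\ep(|Z|+|Z_t|+|Z_x|)\qquad\text{at }x=s(t).
\end{equation}

Now set $W=Z/\psi$. Let $\cO$ denote any quantity bounded pointwise by $C\ep(|W|+|W_t|+|W_x|)$. By \eqref{psi} and the first identity in \eqref{ident}, equation \eqref{Zeq} becomes
\begin{equation}\label{Weq}
W_{tt}+2uW_{xt}-aW_{xx}=-\Big(\frac{(m\bu)'}{m}+\frac{\nu\bc^2}{\ba}\Big)W_t+\frac{(m\ba)'}{m}W_x+\cO .
\end{equation}
The boundary conditions become
\begin{equation}\label{Wbc}
2uW_t-aW_x+\kappa W=\cO\ \text{ at }x=s(t),\qquad W_x=0\ \text{ at }x=L .
\end{equation}

Let $\lambda_\pm=u\pm c$, so that $\lambda_-<0<\lambda_+$ and $\lambda_+\lambda_-=-a$. Define
\[
n=\sqrt{\frac{m}{4\bc}},\qquad h=\frac{(m\bc)'}{2m\bc},\qquad \beta=\frac{\nu\bc}{2\ba},\qquad R_\pm=n(\lambda_\pm W_t-aW_x).
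\]
The functions $n$, $h$ and $\beta$ of $x$ are Lipschitz, and $|R|^2=R_+^2+R_-^2$ is comparable to $W_t^2+W_x^2$. We have
\[
\lambda_\pm^{-1}\partial_tR_\pm+\partial_xR_\pm=n(W_{tt}+2uW_{xt}-aW_{xx})+(n\bar\lambda_\pm)'W_t-(n\ba)'W_x+\cO .
\]
Insert \eqref{Weq}, and use $n'/n=m'/m-h$ and $(n\bc)'=hn\bc$. The coefficient of $W_x$ becomes $hn\ba$, and that of $W_t$ becomes $-hn\bar\lambda_\mp-2n\bc\beta$. Thus
\begin{equation}\label{Req}
\lambda_\pm^{-1}\partial_tR_\pm+\partial_xR_\pm=-\beta(R_+-R_-)-hR_\mp+\cO .
\end{equation}
Since $\lambda_+R_+-\lambda_-R_-=2nc(2uW_t-aW_x)$, the conditions \eqref{Wbc} imply
\begin{equation}\label{Rbc}
|R_+|\le\theta|R_-|+C|W|\ \text{ at }x=s(t),\qquad |R_-|\le\theta|R_+|\ \text{ at }x=L .
\end{equation}
Here $\theta<1$ is any fixed number larger than $\max(\bc-\bu)/(\bc+\bu)$, and $\ep$ is small.

These calculations are valid for Lipschitz solutions. Equations \eqref{Zeq}, \eqref{Weq} and \eqref{Req} hold in the sense of distributions, because the derivative of a bounded function may be multiplied by a Lipschitz function. By \eqref{Req}, $R_\pm$ are bounded solutions of transport equations with Lipschitz speeds and bounded right sides. So they are Lipschitz along almost every characteristic, they obey the chain rule, and they have strong traces on the noncharacteristic curves $t=\mathrm{const}$, $x=s(t)$ and $x=L$. By \eqref{first}, all first derivatives of $\rho$ and $J$ then have traces. The boundary identities follow by differentiating along parallel interior curves and passing to the limit. Differential inequalities in $t$ are understood almost everywhere.

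\subsection{The Motion of the Shock}

With norms taken over $(s(t),L)$, put
\begin{gather*}
G(t)=g(s(t))-\rho_r,\qquad \zeta(t)=W(t,s(t)),\qquad H(t)=\int_{s(t)}^L|R|^2dx,\\
X(t)=(H+G^2)^{1/2},\qquad N(t)=\|Z\|_{W^{1,\infty}}+\|Z_t\|_{L^\infty}.
\end{gather*}
By \eqref{first}, $N\le Cd$. The next lemma compares the solution at time $t$ with the steady flow whose shock is at $s=s(t)$.

\begin{lem}\label{lemshock}
Under \eqref{A},
\begin{gather}
X+\|(\rho,u)-(\rho^s,\bJ/\rho^s)\|_{W^{1,\infty}}\le CN,\qquad d\le C(N+|s-x_0|),\label{dN}\\
|s'-\omega G|\le C(H^{1/2}+\ep|G|).\label{speed}
\end{gather}
Moreover, $X^2$ is comparable to $H+\zeta^2$, $|s'|$ is comparable to $|\zeta|$, and $\|Z\|_{L^\infty}\le CX$.
\end{lem}

\begin{proof}
Fix $t$, and let $Y=E-E^s$ and $P=F(\rho,J)-F(\rho^s,\bJ)$. Then $Y_x=\rho-\rho^s$, so $Y_x(L)=-G$. By \eqref{first}, \eqref{family} and \eqref{RH},
\begin{gather*}
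P=\ba Y_x+2\bu Z+O(\ep)(|Y_x|+|Z|),\\
P_x=\bE Y_x+\brho Y-\nu Z-Z_t+O(\ep)(|Y_x|+|Y|),\\
Y(s)=0,\qquad P(s)=s'Z(s)=O(\ep)|Z(s)| .
\end{gather*}
Gronwall's inequality gives
\[
\|Y\|_{W^{1,\infty}}\le C(\|Z\|_{L^\infty}+\|Z_t\|_{L^2}).
\]
Comparing $a\rho_x=\rho E-\nu J-Z_t-2uZ_x$ with the equation for $\rho^s$, we obtain the first estimate in \eqref{dN}. The second follows from the Lipschitz dependence of $\rho^y$ on $y$.

Next, $\|Z-\zeta\psi\|_{L^\infty}+\|Z_t\|_{L^2}\le CH^{1/2}$. Lemma \ref{lemgreen} therefore gives
\[
-\ba(L)G+2\bu(L)\zeta=\zeta\int_{x_0}^L\big(2\bu\psi(\mu\psi)'-\nu m\big)dx+O(H^{1/2}+\ep|\zeta|).
\]
By \eqref{Gamma}, this says that
\[
\ba(L)G=\Gamma\zeta+O(H^{1/2}+\ep|\zeta|).
\]
Finally, $s'=Z/[\rho]=(\psi(x_0)/[\brho]+O(\ep))\zeta$. The remaining assertions follow from these two relations.
\end{proof}

\subsection{Uniform A Priori Estimates}

The two estimates of this subsection hold for every value of $\kappa$.

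\begin{prop}\label{propenergy}
Under \eqref{A}, there is a Lipschitz function $\cH(t)$ with $C^{-1}H\le\cH\le CH$ such that
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\cH+\frac12m(x_0)\kappa\zeta^2\Big)\le-\gamma_1\cH+C\ep G^2 .
\end{equation}
\end{prop}

\begin{proof}
Let
\[
q_1=\frac{R_+^2}{\lambda_+}-\frac{R_-^2}{\lambda_-},\qquad q_2=\frac{R_+^2}{\lambda_+}+\frac{R_-^2}{\lambda_-}.
\]
Then $q_1$ is comparable to $|R|^2$, and $|q_2|\le q_1$. Multiply \eqref{Req} by $2R_\pm$ and take the difference and the sum. In the difference the terms containing $h$ cancel, and those containing $\beta$ give $-2\beta(R_+-R_-)^2\le0$. Hence
\begin{gather}
\partial_tq_1+\partial_x(R_+^2-R_-^2)\le C\ep(|R|^2+W^2),\label{q1}\\
\big|\partial_tq_2+\partial_x|R|^2\big|\le C_2|R|^2+C\ep W^2 .\label{q2}
\end{gather}

At $x=L$, \eqref{Rbc} gives $R_+^2-R_-^2\ge\gamma_2|R|^2$. At $x=s(t)$, \eqref{Wbc} gives $|R|\le C(|W_t|+|\zeta|)$ and
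\begin{align*}
R_+^2-R_-^2&=4n^2cW_t(uW_t-aW_x)\\
&=-(m\bu)(x_0)W_t^2-m(x_0)\kappa\zeta W_t+O(\ep)(W_t^2+\zeta^2).
\end{align*}
Since $\zeta'=W_t+s'W_x$ and $|s'|\le C\ep$, we obtain, for small $\ep$,
\[
R_+^2-R_-^2-s'q_1\le-m(x_0)\kappa\zeta\zeta'+C\ep\zeta^2\qquad\text{at }x=s(t).
\]
Integrating \eqref{q1} and using Lemma \ref{lemshock}, we find
\begin{equation}\label{e1}
\frac d{dt}\Big(\int_s^Lq_1\,dx+\frac12m(x_0)\kappa\zeta^2\Big)\le-\gamma_2|R(t,L)|^2+C\ep X^2 .
\end{equation}

Next multiply \eqref{q2} by $e^{\alpha x}$, with $\alpha=C_2+1$, and integrate by parts. The boundary term at the shock is $-e^{\alpha s}(|R|^2-s'q_2)\le0$. Thus
\begin{equation}\label{e2}
-\frac d{dt}\int_s^Le^{\alpha x}q_2\,dx\le e^{\alpha L}|R(t,L)|^2-H+C\ep X^2 .
\end{equation}
Take $\delta_1=e^{-\alpha L}\min(\gamma_2,1/2)$ and
\[
\cH=\int_s^L(q_1-\delta_1e^{\alpha x}q_2)\,dx .
\]
Adding $\delta_1$ times \eqref{e2} to \eqref{e1} and absorbing $C\ep H$ proves \eqref{energy}.
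\end{proof}

\begin{prop}\label{propsup}
Under \eqref{A},
\begin{equation}\label{sup}
N(t)\le Ce^{-\gamma_0t}N(0)+C\sup_{0\le\tau\le t}e^{-\gamma_0(t-\tau)}X(\tau).
\end{equation}
\end{prop}

\begin{proof}
Let $D_\pm=\partial_t+\lambda_\pm\partial_x$. The definition of $R_\mp$ gives $\lambda_\pm R_\mp=-naD_\pm W$. So \eqref{Req} can be written as
\[
D_\pm R_\pm=-|\lambda_\pm|\beta R_\pm+k_\pm D_\pm W+\cO,\qquad k_\pm=n\ba(h\mp\beta).
\]
The functions $k_\pm(x)$ are Lipschitz. Hence $S_\pm=R_\pm-k_\pm W$ satisfy
\[
\big|D_\pm S_\pm+|\lambda_\pm|\beta S_\pm\big|\le C|W|+C\ep(|S_+|+|S_-|).
\]
They also satisfy \eqref{Rbc}, with a term $C|W|$ in both inequalities.

Put $M(t)=\max_\pm\|S_\pm(t)\|_{L^\infty}$. Let $T_*$ be a constant larger than the time that a characteristic can spend in the subsonic region. Follow a characteristic backward from time $t$ until it meets the initial line or the boundary, and in the second case use the boundary inequality. Since $\beta\ge0$ and $\|W\|_{L^\infty}\le CX$, this gives
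\[
M(t)\le M(0)\mathbf 1_{\{t\le T_*\}}+(\theta+C\ep)\sup_{I_t}M+C\sup_{I_t}X,
\]
where $I_t=[\max(0,t-T_*),t]$. For small $\ep$ we have $\theta+C\ep\le(1+\theta)/2$. Choose $\gamma_0>0$ with $e^{\gamma_0T_*}(1+\theta)/2<1$. Multiplying by $e^{\gamma_0t}$ and taking suprema, we obtain
\[
\sup_{\tau\le t}e^{\gamma_0\tau}M(\tau)\le CM(0)+C\sup_{\tau\le t}e^{\gamma_0\tau}X(\tau).
\]
Since $N\le C(M+X)$ and $M\le CN$, this is \eqref{sup}.
\end{proof}

\subsection{Stability Above the Threshold}\label{secnondeg}

Suppose first only that $\kappa\ne0$. By Lemma \ref{lemg}, $\kappa g'(s)\le-\gamma$ when $\ep$ is small. By \eqref{speed}, $Gs'\ge\frac\omega2G^2-C\cH$. Hence
\[
\kappa\frac d{dt}G^2=2\kappa g'(s)Gs'\le-\gamma\omega G^2+C\cH .
\]
Define
\[
\cV=\cH+\frac12m(x_0)\kappa\zeta^2+\delta_2\kappa G^2 .
\]
Choosing first $\delta_2>0$ and then $\ep$ small, we deduce from \eqref{energy} that
\begin{equation}\label{lyap}
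\cV'\le-\gamma_3X^2,\qquad |\cV|\le CX^2 .
\end{equation}
We also take $\delta_2$ so small that
\begin{equation}\label{delta2}
\delta_2|\kappa|G^2\le\tfrac12\cH+C\zeta^2,
\end{equation}
which is possible by Lemma \ref{lemshock}.

Now let $\kappa>0$. Then $\cV$ is comparable to $X^2$, so $X(t)\le Ce^{-\gamma t}X(0)$. By \eqref{sup} and \eqref{dN}, $N(t)\le Ce^{-\gamma t}d(0)$, with a possibly smaller $\gamma$. Since $g'(x_0)\ne0$, we also have $|s-x_0|\le C|G|\le CN$. Therefore
\[
d(t)\le Ce^{-\gamma t}d(0).
\]
For small $d(0)$, the continuation principle shows that the solution is global. This proves exponential stability when $\kappa>0$.

\subsection{The Threshold Case}\label{seccrit}

Let $\kappa=0$. We show that the solution decays exponentially until it enters a cone, and that inside the cone the shock follows \eqref{ODE}.

\begin{prop}\label{propcone}
For each $\eta\in(0,1]$ there is $\ep_\eta>0$ such that the following holds under \eqref{A} with $\ep\le\ep_\eta$. Let $t_*$ be the first time at which $\cH\le\eta^2G^2$, with $t_*=\infty$ if there is none. Then
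\begin{align}
&X(t)\le C\eta^{-1}e^{-\gamma_1t/4}X(0)&&\text{for }t<t_*,\label{before}\\
&\cH\le\eta^2G^2,\qquad|s'-\omega G|\le C\eta|G|&&\text{for }t\ge t_*,\label{after}
\end{align}
where $C$ is independent of $\eta$.
\end{prop}

\begin{proof}
Let $\varpi=\max_{|y-x_0|\le\ep}|g'(y)|$. By Lemma \ref{lemg}, $\varpi\to0$ as $\ep\to0$. By \eqref{energy} and Lemma \ref{lemshock},
\[
\cH'\le-\gamma_1\cH+C\ep G^2,\qquad |(G^2)'|\le C\varpi(\cH+G^2).
\]
Choose $\ep_\eta\le\eta$ so that $C(\ep+\varpi)\le\gamma_1\eta^2/2$ for $\ep\le\ep_\eta$. Then
\[
(\cH-\eta^2G^2)'\le-\frac{\gamma_1}2(\cH-\eta^2G^2).
\]
So $\cH\le\eta^2G^2$ for all $t\ge t_*$, and \eqref{speed} gives \eqref{after}. For $t<t_*$ we have $G^2<\eta^{-2}\cH$, hence $\cH'\le-\gamma_1\cH/2$. This gives \eqref{before}.
\end{proof}

Fix $\eta$ so that $C\eta\le\omega/2$ in \eqref{after}, and take $\ep=\ep_\eta$. Up to time $t_*$, the bound $|s'|\le CX$ and \eqref{before} give
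\begin{equation}\label{drift}
|s(t)-x_0|\le Cd(0).
\end{equation}
For $t\ge t_*$ we have $s'=\tilde\omega(t)(g(s)-\rho_r)$ with $\omega/2\le\tilde\omega\le3\omega/2$. Since $g$ is $C^1$, it follows that
\begin{equation}\label{reparam}
s(t)=y\Big(\int_{t_*}^t\tilde\omega\,d\tau\Big),
\end{equation}
where $y$ solves \eqref{ODE} with $y(0)=s(t_*)$. For such $t$ we also have $X\le C|G|\le C|s-x_0|$. Together with \eqref{before}, \eqref{sup} and \eqref{dN}, this gives, on all of $[0,T]$,
\begin{equation}\label{control}
d(t)\le C_3\Big(d(0)+\sup_{\tau\le t}|s(\tau)-x_0|\Big).
\end{equation}

Suppose that $x_0$ is stable for \eqref{ODE}. By \eqref{drift} and \eqref{reparam}, $\sup|s-x_0|$ tends to $0$ with $d(0)$, uniformly in $T$. Then \eqref{control} and the continuation principle show that the steady shock is stable.

Consider the resulting global solution. If $t_*=\infty$, then $X$ decays exponentially, so $s(t)$ converges and $G\to0$. If $t_*<\infty$, then by \eqref{reparam} $s(t)$ converges monotonically to a rest point of \eqref{ODE}, and $X\le C|G|\to0$. In both cases $s(t)\to s_\infty$ with $g(s_\infty)=\rho_r$, and $N\to0$ by \eqref{sup}. By \eqref{dN}, the solution converges to the steady shock at $s_\infty$.

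If $x_0$ is asymptotically stable for \eqref{ODE}, it is an isolated rest point. Then $s_\infty=x_0$ for small $d(0)$, and the shock is asymptotically stable. If $x_0$ is stable but not asymptotically stable, it is a limit of other rest points. These give steady solutions with arbitrarily small $d>0$, so the shock is not asymptotically stable.

To prove \eqref{rate}, suppose that $d(t)\to0$, but not exponentially. For any small $\eta$, apply Proposition \ref{propcone} starting from a time after which $d\le\ep_\eta$. If $t_*=\infty$, then $X$, $N$ and $|s-x_0|\le\int_t^\infty|s'|$ would all decay exponentially, and so would $d$. Hence $t_*<\infty$. Moreover, $G$ does not vanish after $t_*$. Otherwise \eqref{reparam} and \eqref{after} would give $s\equiv x_0$ and $X\equiv0$ from then on, and $d$ would vanish. So $|s'/G-\omega|\le C\eta$ for large $t$. As $\eta$ is arbitrary, \eqref{rate} follows.

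\section{Nonlinear Instability}\label{secinst}

We first construct data that carry no acoustic energy.

\begin{lem}\label{lemdata}
For each $y$ near $x_0$ there are admissible data, steady to the left of a shock at $s_0=y$, such that $H(0)=0$ and $d(0)\le C|y-x_0|$.
\end{lem}

\begin{proof}
For small $\zeta_0$, put $J_0=\bJ+\zeta_0\psi$ on $[y,L]$. Let $(\rho_0,E_0)$ be the solution near $(\brho,\bE)$ of
\[
F(\rho_0,J_0)_x=\rho_0E_0-\nu J_0,\qquad (E_0)_x=\rho_0-b,
\]
with $E_0(y)=\bE_-(y)$ and $[F][\rho]=[J]^2$ at $y$. The exit density $\hat g(y,\zeta_0)=\rho_0(L)$ is a $C^1$ function, and $\hat g(y,0)=g(y)$.

At $(y,\zeta_0)=(x_0,0)$, the functions $Y=\partial_{\zeta_0}E_0$ and $P=\partial_{\zeta_0}F$ vanish at $x_0$. They satisfy the equations of Lemma \ref{lemgreen} with $f_1=2\bu\psi$ and $f_2=-\nu\psi$. Hence
\[
\ba(L)\,\partial_{\zeta_0}\hat g(x_0,0)=-\Gamma\ne0 .
\]
So $\hat g(y,\zeta_0)=\rho_r$ has a root $\zeta_0(y)$, and $|\zeta_0(y)|$ is comparable to $|g(y)-\rho_r|$. The corresponding data are admissible and have $d(0)\le C|y-x_0|$. At $t=0$ we have $W\equiv\zeta_0$, and $Z_t=0$ by \eqref{first}. Thus $H(0)=0$.
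\end{proof}

\begin{proof}[Proof of Theorem \ref{thminst}]
By \eqref{repel} and Lemma \ref{lemg}, $\kappa\le0$. We use the data of Lemma \ref{lemdata}, with $y$ close to $x_0$ in the interval of \eqref{repel}. The proof has three steps.

\smallskip
\emph{Step 1: The case $\kappa=0$.} Here $t_*=0$ in Proposition \ref{propcone}, so \eqref{reparam} shows that $s$ moves monotonically away from $x_0$. Choose $\ep_0\le\ep/(2C_1C_3)$ smaller than the length of the interval in \eqref{repel}, and let $d(0)<\ep_0$. By \eqref{control} and the continuation principle, the solution continues as long as $|s-x_0|\le\ep_0$. The function $|g-\rho_r|$ has a positive minimum between $y$ and the point at distance $\ep_0$ from $x_0$ on the same side. So the shock reaches that point in finite time.

\smallskip
\emph{Step 2: The case $\kappa<0$.} Now
\[
\cV(0)\le\delta_2\kappa G(0)^2\le-\gamma\,d(0)^2<0 .
\]
As long as \eqref{A} holds, \eqref{lyap} gives
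\begin{equation}\label{growth}
-\cV(t)\ge e^{\gamma t}|\cV(0)| .
\end{equation}
From $\cV<0$ and \eqref{delta2} we obtain $\cH\le C\zeta^2$. Hence $0<X\le C|s'|$, and $s$ is strictly monotone.

Let $N^*=\sup_{[0,t]}N$. Differentiating $s'=Z/[\rho]$ along the shock gives $|s''|\le CN^*$ on $[0,t]$. Since $s$ is monotone,
\[
\sup_{[0,t]}|s'|^2\le s'(0)^2+2\int_0^t|s''||s'|\,d\tau\le CN(0)^2+CN^*|s(t)-s(0)| .
\]
On the other hand, \eqref{sup} gives $N^*\le CN(0)+C\sup_{[0,t]}|s'|$. Combining the two inequalities, we get
\[
N^*\le C(N(0)+|s(t)-s(0)|).
\]
By \eqref{dN}, the estimate \eqref{control} therefore holds in this case too. As in Step 1, the solution continues, with \eqref{A}, as long as $|s-x_0|\le\ep_0$. Since $|\cV|\le C$ during this time, \eqref{growth} forces $|s(T)-x_0|=\ep_0$ at some $T\le C|\log d(0)|$.

\smallskip
\emph{Step 3: Smooth compatible data.} Steps 1 and 2 remain valid if $H(0)=0$ is weakened to $H(0)\le\delta_3G(0)^2$ with a small fixed $\delta_3$. Let $p$ and $b$ be smooth. The data of Lemma \ref{lemdata} are then smooth on $[y,L]$, and they differ from $(\rho^y,\bJ/\rho^y)$ by $O(|\zeta_0|)$ in every $C^j$ norm.

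Let $r_\pm$ be the Riemann invariants \eqref{riemann}, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. On $[y,L]$, add
\[
\chi\Big(\frac{x-y}{\ell}\Big)\sum_{j=1}^kA_j(x-y)^j\ \text{ to }r_+,\qquad
\chi\Big(\frac{x-L}{\ell}\Big)\sum_{j=1}^kA_j'(x-L)^j\ \text{ to }r_-,
\]
where $\ell$ is small, and recompute $E_0$ from \eqref{data}.

The $j$th compatibility condition at the shock is obtained by differentiating the boundary relation \eqref{shockrel} $j$ times in $t$. It expresses $(s'-\lambda_+)^j\partial_x^jr_+$ as a smooth function of $y$, of the derivatives of $r_+$ of order less than $j$, and of those of $r_-$ of order at most $j$. The steady flow $\rho^y$ satisfies it. So the $A_j$ are determined in turn, and they are $O(|\zeta_0|)$ uniformly in $\ell$.

In the same way, the conditions $\partial_t^j(r_+-r_-)=0$ at $x=L$ determine the $A_j'$ as smooth functions of $E_0(L)$, of size $O(|\zeta_0|+|E_0(L)-E^y(L)|)$. The value $E_0(L)$ depends in turn on the $A_j$ and $A_j'$, with derivatives $O(\ell^2)$. For small $\ell$, the contraction principle gives a solution $A_j'=O(|\zeta_0|)$. The conditions at $x=0$ hold because the data are steady there.

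The correction is $O(\ell^{1/2}|\zeta_0|)$ in $H^1$ and does not change $G(0)$. Thus $H(0)\le C\ell\,G(0)^2$. We fix $\ell$ with $C\ell\le\delta_3$ and let $y\to x_0$. The $C^k$ distance of the data from the steady branches is then $O(|y-x_0|)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thmmain}]
For a scalar $C^1$ equation such as \eqref{ODE}, instability of $x_0$ is equivalent to \eqref{repel}, asymptotic stability is equivalent to the sign condition in (b), and exponential stability is equivalent to $g'(x_0)<0$. By Lemma \ref{lemg}, the last condition means $\kappa>0$.

The case $\kappa>0$ was settled in \S\ref{secnondeg}. The case \eqref{repel}, which includes $\kappa<0$, is Theorem \ref{thminst}. In the remaining case, $\kappa=0$ and $x_0$ is stable for \eqref{ODE}. There \S\ref{seccrit} proves every assertion except the failure of exponential stability.

To see this failure, take the data of Lemma \ref{lemdata} with $y\ne x_0$. Then $t_*=0$, so $s(t)\ne x_0$ for all $t$ by \eqref{reparam}. If $s(t)\to x_0$, then $|s'|\le C|G|=o(|s-x_0|)$, because $g'(x_0)=0$. Hence $|s(t)-x_0|$ does not decay exponentially.
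\end{proof}

\section{Appendix: Local Existence}

We prove Lemma \ref{lemlocal} by the method of characteristics. For the classical $C^1$ theory, see \cite{LY}. The Riemann invariants
\begin{equation}\label{riemann}
r_\pm=u\pm\int_1^\rho\frac{c(\xi)}{\xi}\,d\xi
\end{equation}
satisfy $D_\pm r_\pm=E-\nu u$. On each side of the shock, let $v_\pm=r_\pm-\bar r_\pm$, where the bars now refer to the steady branch of that side. Then
\begin{equation}\label{veq}
D_\pm v_\pm=(E-\bE)-\nu(u-\bu)-(\lambda_\pm-\bar\lambda_\pm)\bar r_\pm' ,
\end{equation}
and $\bar r_\pm'$ is Lipschitz. With $\sigma=s-x_0$, the difference $E-\bE$ is $\int_0^x(\rho-\brho_-)$ to the left of the shock. To the right it is
\[
\int_0^s(\rho-\brho_-)\,d\xi+\int_{x_0}^{x_0+\sigma}(\brho_--\brho_+)\,d\xi+\int_s^x(\rho-\brho_+)\,d\xi .
\]

The boundary conditions are $v_\pm=0$ at $x=0$ and $v_-=v_+$ at $x=L$. At the shock, \eqref{RH} is equivalent to $\sigma'=[J]/[\rho]$ and $[F][\rho]=[J]^2$. Vary the downstream state with $r_-$ fixed, so that $dJ=\lambda_+d\rho$. At the steady shock, the derivative of $[F][\rho]-[J]^2$ with respect to $\rho$ is then
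\[
[\rho](a+2u\lambda_+)=[\rho]\lambda_+^2\ne0 .
\]
So the last relation can be solved for the downstream trace of $v_+$:
\begin{equation}\label{shockrel}
v_+|_{s+}=\mathcal A\big(\sigma,\,v_-|_{s+},\,v_+|_{s-},\,v_-|_{s-}\big),\qquad \mathcal A\in C^1,\quad\mathcal A(0)=0 .
\end{equation}

Map $[0,s(t)]$ and $[s(t),L]$ affinely onto $0\le\xi\le1$. We obtain a system for four functions $v_i(t,\xi)$ and $\sigma(t)$:
\[
\partial_tv_i+\Lambda_i[v,\sigma]\,\partial_\xi v_i=f_i[v,\sigma],\qquad\sigma'=\mathcal S[v,\sigma].
\]
Near $(v,\sigma)=0$, the speeds $\Lambda_i$ are bounded away from zero, and the boundary conditions give the components entering the interval in terms of those leaving it. The maps $\Lambda_i$, $f_i$ and $\mathcal S$ are Lipschitz in the uniform norm, and $f_i$ and $\mathcal S$ vanish at $0$. If $(v,\sigma)$ has small $W^{1,\infty}$ norm $\eta$, then $\|f_i\|_{W^{1,\infty}}\le C\eta$ and $\|\Lambda_i\|_{W^{1,\infty}}\le C$.

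Let $\Sigma$ be the set of pairs $(v,\sigma)$ on $[0,T_1]$ that have the given initial values and $W^{1,\infty}$ norm at most $Md(0)$. It is complete in the uniform norm. Given $(v,\sigma)\in\Sigma$, put $\hat\sigma=\sigma(0)+\int_0^t\mathcal S[v,\sigma]$. Let $\hat v$ solve the linear equations with speeds $\Lambda_i[v,\sigma]$ and sources $f_i[v,\sigma]$, with the boundary conditions imposed on $(\hat v,\hat\sigma)$.

If $T_1$ is shorter than the crossing time of the characteristics, the traces of the components leaving the interval are determined by the initial data and the sources. So $\hat v$ is found by integrating along characteristics. It is continuous because the data are admissible. On $\Sigma$ we have $|v|+|\sigma|\le C(1+MT_1)d(0)$, and the same bound holds for $f_i$ and $\mathcal S$. Taking difference quotients along characteristics gives
\[
\|(\hat v,\hat\sigma)\|_{W^{1,\infty}}\le C_0(1+MT_1)\,d(0),
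\]
where $C_0$ is independent of $M$ as long as $Md(0)$ is small. With $M=2C_0$ and $T_1\le1/M$, the set $\Sigma$ is mapped into itself.

The difference of two images solves transport equations with zero initial data and sources $f_i^1-f_i^2-(\Lambda_i^1-\Lambda_i^2)\partial_\xi\hat v_i^2$. Its uniform norm is therefore at most $CT_1$ times that of the difference of the arguments. For small $T_1$ the map is a contraction, and its fixed point is the required solution. The Lax inequalities hold because they hold strictly for the steady shock. The same difference estimate, applied on short time intervals to any two Lipschitz solutions, gives uniqueness.

Finally, suppose that $d\le d_1$ on $[0,T]$, with $d_1$ small. To the left of the shock both speeds exceed a constant $\lambda_0>\sup|s'|$. Let $Q(x)$ be the supremum of $|v_+|+|v_-|$ at the position $x$, over those $t\in[x/\lambda_0,T]$ for which $x\le s(t)$, with $Q(x)=0$ if there are none. The backward characteristics from such a point stay in this region and reach the inlet, where $v_\pm=0$. The horizontal segment to the inlet also stays in the region. So \eqref{veq} gives $Q(x)\le C\int_0^xQ$, and $Q=0$. We may therefore take $T_0=L/\lambda_0$. If $v_\pm=0$ to the left of the shock at $t=0$, the same argument applies without the restriction $t\ge x/\lambda_0$. This completes the proof of Lemma \ref{lemlocal}.\qed

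\begin{thebibliography}{99}

\bibitem{AMPS}
U. M. Ascher, P. A. Markowich, P. Pietra and C. Schmeiser, {\it A phase plane analysis of transonic solutions for the hydrodynamic semiconductor model}, Math. Models Methods Appl. Sci. {\bf 1} (1991), 347--376.

\bibitem{DLX}
B. Duan, Z. Luo and Y. Xing, {\it Radial transonic shock solutions to Euler--Poisson system with varying background charge in an annulus}, CSIAM Trans. Appl. Math. {\bf 4} (2023), 129--156.

\bibitem{FR}
G. Faye and L. M. Rodrigues, {\it Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws}, arXiv:2207.12686.

\bibitem{FMZ}
Y.-H. Feng, M. Mei and G. Zhang, {\it Nonlinear structural stability and linear dynamic instability of transonic steady-states to hydrodynamic model for semiconductors}, J. Differential Equations {\bf 344} (2023), 131--171.

\bibitem{Gamba}
I. M. Gamba, {\it Stationary transonic solutions of a one-dimensional hydrodynamic model for semiconductors}, Comm. Partial Differential Equations {\bf 17} (1992), 553--577.

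\bibitem{GL}
J. M. Greenberg and T.-T. Li, {\it The effect of boundary damping for the quasilinear wave equation}, J. Differential Equations {\bf 52} (1984), 66--75.

\bibitem{LY}
T.-T. Li and W.-C. Yu, {\it Boundary value problems for quasilinear hyperbolic systems}, Duke University Mathematics Series V, Durham, NC, 1985.

\bibitem{Liu}
T.-P. Liu, {\it Nonlinear stability and instability of transonic flows through a nozzle}, Comm. Math. Phys. {\bf 83} (1982), 243--260.

\bibitem{LRXX}
T. Luo, J. Rauch, C. Xie and Z. Xin, {\it Stability of transonic shock solutions for one-dimensional Euler--Poisson equations}, Arch. Ration. Mech. Anal. {\bf 202} (2011), 787--827; arXiv:1008.0378.

\bibitem{LX}
T. Luo and Z. Xin, {\it Transonic shock solutions for a system of Euler--Poisson equations}, Commun. Math. Sci. {\bf 10} (2012), 419--462.

\bibitem{MRS}
P. A. Markowich, C. A. Ringhofer and C. Schmeiser, {\it Semiconductor equations}, Springer-Verlag, Vienna, 1990.

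\bibitem{OS}
M. Ohnawa and M. Suzuki, {\it Asymptotic stability of transonic steady nozzle flows}, arXiv:2610.33951.

\bibitem{QW}
P. Qu and J. Wang, {\it Periodic dynamics of transonic shocks in Euler--Poisson flows}, arXiv:2610.35402.

\bibitem{RT}
J. Rauch and M. Taylor, {\it Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. {\bf 24} (1974), 79--86.

\bibitem{RXX}
J. Rauch, C. Xie and Z. Xin, {\it Global stability of steady transonic Euler shocks in quasi-one-dimensional nozzles}, J. Math. Pures Appl. {\bf 99} (2013), 395--408.

\bibitem{Rosini}
M. D. Rosini, {\it Stability of transonic strong shock waves for the one-dimensional hydrodynamic model for semiconductors}, J. Differential Equations {\bf 199} (2004), 326--351.

\end{thebibliography}
\end{document}
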